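\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Universal Fluctuations of Power Spectra for Intermittent Maps and Other Systems with Infinite Invariant Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niemann, Kantz and Barkai predicted that the periodogram of an intermittent signal is asymptotically a family of independent exponential random variables multiplied by a single Mittag-Leffler random variable. We prove this law at almost every frequency, for every square integrable observable of every exact, pointwise dual ergodic map whose return sequence is regularly varying with positive index. No smoothness or rate of mixing is assumed.

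For the renewal process in which the law was proposed, and for a family of interval maps with two neutral fixed points, we prove it at all frequencies. For the interval maps we also obtain the ageing $1/f$ spectrum $n^{\alpha-1}\omega^{\alpha-2}$ with the predicted constant, and show that the law persists down to the cutoff $\omega\gg1/n$.
\end{abstract}

\section{Introduction}

Given a map $f:X\to X$ and an observable $v:X\to\R$, write
\[
v_{n,\omega}=\sum_{j=0}^{n-1}e^{ij\omega}v\circ f^j,\qquad
I_n(\omega)=\frac1n|v_{n,\omega}|^2 .
\]
The periodogram $I_n$ is what one computes when estimating a power spectrum from $n$ observations. For a sufficiently chaotic map with an invariant probability measure, its values at distinct frequencies are asymptotically independent and exponentially distributed.

Intermittent signals whose laminar phases have infinite mean behave differently. They were proposed as a source of $1/f$ noise by Manneville~\cite{Manneville}; see also~\cite{BenMizrachi}. Their spectra decrease with the length of the experiment, as has been measured for blinking quantum dots~\cite{SBK}, and they vary from one realisation to the next even after smoothing.

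Suppose that the laminar phases have tail exponent $\alpha\in(0,1)$. Niemann, Kantz and Barkai~\cite{NKB} predicted the universal law
\begin{equation}\label{eq-NKB}
\Bigl(\frac{I_n(\omega_1)}{\E I_n(\omega_1)},\dots,\frac{I_n(\omega_d)}{\E I_n(\omega_d)}\Bigr)\to_d \cM\,(\xi_1,\dots,\xi_d)
\end{equation}
for distinct frequencies, and proposed it as a test of whether an observed $1/f$ spectrum is caused by intermittency. Here and below, $\cM,\xi_1,\dots,\xi_d$ are independent, the $\xi_p$ are exponential with mean one, and $\cM$ has the Mittag-Leffler distribution with moments
$\E\cM^k=k!\,\Gamma(1+\alpha)^k/\Gamma(1+k\alpha)$. (For $\alpha=1$ this means $\cM=1$.) They derived~\eqref{eq-NKB} for a renewal process by treating the phases as random and the number of renewals as independent of the individual waiting times. A rigorous proof for renewal models was deferred to a later paper. We know of no proof in the literature, either for those models or for deterministic dynamics.

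In this paper we prove~\eqref{eq-NKB}. The standard deterministic example is the Pomeau-Manneville map $f:[0,1]\to[0,1]$,
\begin{equation}\label{eq-PM}
f(x)=\begin{cases}x+2^\gamma x^{1+\gamma}, & x\in[0,\frac12)\\
x-2^\gamma(1-x)^{1+\gamma}, & x\in[\frac12,1]\end{cases},
\end{equation}
with neutral fixed points at $0$ and $1$. For $\gamma\ge1$ its absolutely continuous invariant measure is infinite, and the tail exponent is $\alpha=1/\gamma$.

\begin{thm}\label{thm-PM}
Let $f$ be the map~\eqref{eq-PM} with $\gamma>1$. Let $v:[0,1]\to\R$ be Lipschitz on each branch, and set $\Delta=\frac12(v(1)-v(0))$. There is a continuous function $K:[0,\pi]\to[0,\infty)$, with
\[
K(0)=\frac{2\Delta^2\cos(\pi\alpha/2)}{\Gamma(1+\alpha)},
\]
for which the following holds.

Let $\omega_1,\dots,\omega_d\in(0,\pi)$ depend on $n$ and converge to $\omega_1^*,\dots,\omega_d^*\in[0,\pi]$. Suppose that the least distance $\delta_n$ between two of the points $0,\omega_1,\dots,\omega_d,\pi$ satisfies $n\delta_n\to\infty$. Then
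\[
\bigl(n^{1-\alpha}\omega_p^{2-\alpha}I_n(\omega_p)\bigr)_{p\le d}\to_d
\cM\,\bigl(K(\omega_p^*)\,\xi_p\bigr)_{p\le d}
\]
under every absolutely continuous probability measure on $[0,1]$. The expectations converge too if the density is bounded.

For $\gamma=1$ the same holds with $n^{1-\alpha}$ replaced by $\log n$ and with $K(0)=\pi\Delta^2$, provided that $n\delta_n/\log n\to\infty$.
\end{thm}

\begin{rmk}
For $\alpha<1$, the constant $K(0)$ is the one found for renewal processes in~\cite{MB,NKB}. The derivation in~\cite{NKB} lets $n\to\infty$ before $\omega\to0$, whereas here the limits may be taken together. The condition $n\omega\to\infty$ cannot be dropped when $\Delta\ne0$, because $n^{1-\alpha}\omega^{2-\alpha}I_n(\omega)\le(n\omega)^{2-\alpha}|v|_\infty^2$ and the limit law has unbounded support.
\end{rmk}

\subsection{Earlier results}

For finite invariant measures, Peligrad and Wu~\cite{PW} proved a central limit theorem for $v_{n,\omega}$ at almost every frequency, assuming only ergodicity, regularity and a second moment. Cohen and Conze~\cite{CC} gave a spectral treatment, and Bj\"orklund~\cite{Bjorklund} has recently considered stationary random measures. Gottwald and Melbourne~\cite{GM} studied power spectra of intermittent maps with $\gamma<1$.

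For infinite measures, the limit theorems known to us concern the frequency $\omega=0$. They include the Darling-Kac theorem~\cite{Aaronson} and central limit theorems for regular mean zero observables of systems with a Gibbs-Markov structure~\cite{Thomine,PT}. At nonzero frequencies, Niemann, Szendro and Kantz~\cite{NSK} computed two moments of the spectrum of a renewal model and left its distribution open. Mean spectra of scale invariant processes were derived in~\cite{LB15,DL}, and a map with two neutral fixed points was studied numerically in~\cite{LB17}.

\subsection{Systems with regularly varying return sequence}

Our most general result shows that~\eqref{eq-NKB} needs neither a renewal structure nor smoothness. It suffices to add exactness to the hypotheses of the Darling-Kac theorem, with positive index. The terms are defined in Section~\ref{sec-inf}.

\begin{thm}\label{thm-gen}
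Let $f$ be an exact, pointwise dual ergodic map with infinite invariant measure, whose return sequence $a_n$ is regularly varying with index $\alpha\in(0,1]$. Let $v$ be nonconstant, and suppose either that $v\in L^2$, or that $v$ is bounded and $v\circ f-v\in L^2$. Then there are a set $\Omega\subset(0,\pi)$ of full measure and a function $S:\Omega\to(0,\infty)$ such that
\[
\frac n{a_n}\bigl(I_n(\omega_p)\bigr)_{p\le d}\to_d\cM\,\bigl(S(\omega_p)\,\xi_p\bigr)_{p\le d}
\]
for all distinct $\omega_1,\dots,\omega_d\in\Omega$, under every absolutely continuous probability measure.
\end{thm}

\begin{rmk}
Examples include Pomeau-Manneville maps with one or two neutral fixed points, Boole's map $x\mapsto x-1/x$, and the shift on paths of any irreducible, aperiodic, null recurrent Markov chain whose expected number of returns is regularly varying with positive index~\cite{Aaronson}. We do not treat the case $\alpha=0$.
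\end{rmk}

The proofs use Gordin's martingale method~\cite{Gordin}. From~\cite{GM} we take its form for twisted transfer operators of an induced map, together with the use of a rotation extension. Two further steps are needed in infinite measure. The twisted sums must be shown to be asymptotically independent of the number of returns (Theorem~\ref{thm-ind}). Also, an error that is small compared with $\sqrt n$ for the invariant measure must be shown to be small compared with $\sqrt{a_n}$ for the initial distribution (Lemma~\ref{lem-trace}).

Section~\ref{sec-inf} states our two main results, Theorems~\ref{thm-main} and~\ref{thm-ind}, and deduces from them the theorems above and the law for renewal processes. The main results are proved in Section~\ref{sec-proof}.

\section{Maps with infinite invariant measure}\label{sec-inf}

Let $(X,\cB,\mu)$ be a countably generated $\sigma$-finite measure space with $\mu(X)=\infty$. Let $f:X\to X$ be conservative, ergodic and measure preserving, with transfer operator $L$. An \emph{initial distribution} is a probability measure $\nu\ll\mu$. We write $|\cdot|_p$ for $L^p$ norms, and $C,c$ for positive constants that may change from line to line.

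The map $f$ is \emph{exact} if $\bigcap_kf^{-k}\cB$ is trivial modulo $\mu$. It is \emph{pointwise dual ergodic} with \emph{return sequence} $a_n>0$ if
$a_n^{-1}\sum_{j<n}L^j\phi\to\int\phi\,d\mu$ almost everywhere for each $\phi\in L^1(X)$. We assume both properties, and that $a_n$ is regularly varying with index $\alpha\in(0,1]$.

Call $Y\subset X$ \emph{good} if $0<\mu(Y)<\infty$ and $\sum_{j<n}L^j1_Y\le Ca_n$ on $Y$ for all $n\ge1$. Any set $Y_0$ of finite positive measure is, modulo $\mu$, the increasing union of the good sets $Y_0\cap\{\sup_na_n^{-1}\sum_{j<n}L^j1_{Y_0}\le R\}$, $R$ large. Call an initial distribution \emph{good} if its density is bounded and supported in a good set. These distributions are therefore dense in total variation.

Let $Z_1,Z_2,\dots$ be independent rotation invariant complex Gaussians with $\E|Z_p|^2=1$, independent of $\cM$. We may take $\xi_p=|Z_p|^2$.

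\begin{thm}\label{thm-main}
Let $v\in L^2(X)$. There is a set $\Omega\subset(0,\pi)$ of full measure on which the limit $S(\omega)=\lim_{n\to\infty}n^{-1}\int_X|v_{n,\omega}|^2\,d\mu$ exists and is finite, and which has the following properties.

(a) For distinct $\omega_1,\dots,\omega_d\in\Omega$ and $g\in L^1(X)$, under every initial distribution,
\[
\Bigl(a_n^{-1}\sum_{j<n}g\circ f^j,\ \bigl(a_n^{-1/2}v_{n,\omega_p}\bigr)_{p\le d}\Bigr)\to_d
\Bigl(\cM\int g\,d\mu,\ \bigl(\sqrt{\cM S(\omega_p)}\,Z_p\bigr)_{p\le d}\Bigr).
\]

(b) For $\omega\in\Omega$ and every good initial distribution $\nu$, we have $a_n^{-1}\int|v_{n,\omega}|^2\,d\nu\to S(\omega)$. If $v\ne0$, then $S>0$ on $\Omega$.

The existence of $S$ and part~(a) remain valid for the natural extension of $f$.
\end{thm}

\begin{rmk}
(i) Theorem~\ref{thm-gen} follows. This is immediate for $v\in L^2$. If $v$ is bounded and $u=v\circ f-v\in L^2$, apply Theorem~\ref{thm-main} to $u$, which is nonzero by ergodicity, and use $u_{n,\omega}=(e^{-i\omega}-1)v_{n,\omega}+O(1)$.

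(ii) Part~(a) identifies the random prefactor in~\eqref{eq-NKB} with the occupation time of a set of finite measure. So it can be measured along the same orbit and divided out.
\end{rmk}

The second main result concerns induced systems. Let $F$ preserve a probability space $(Y,\mu_Y)$ and have transfer operator $P$. Let $r:Y\to(0,\infty)$ be measurable. Set
\[
r_m=\sum_{k<m}r\circ F^k,\qquad N_n=\max\{m\ge0:r_m\le n\},
\]
\[
W_\omega\phi=e^{i\omega r}\phi\circ F,\qquad P_\omega\phi=P(e^{-i\omega r}\phi).
\]
Then $W_\omega$ is an isometry of $L^2(Y)$ with adjoint $P_\omega$, and $P_\omega W_\omega=I$. For a sequence $a_n\to\infty$, consider the conditions:
\begin{itemize}
\item[(1)] $P^m(e^{-sr_m/n})\to\exp(-ts^\alpha/\Gamma(1+\alpha))$ in $L^1(Y)$ whenever $s,t>0$ and $m\sim ta_n$.
\item[(2)] $\limsup_n|N_n/a_n|_q<\infty$ for every $q<\infty$.
\end{itemize}

\begin{thm}\label{thm-ind}
Assume~(1) and~(2). Let $\omega_p\in\R$ and $M_p\in L^\infty(Y)\cap\ker P_{\omega_p}$ for $p\le d$, all possibly depending on $n$. Suppose there are constants $\sigma_p\ge0$ such that, whenever $t>0$ and $m\sim ta_n$,
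\begin{equation}\label{eq-Q}
\frac1m\sum_{k<m}W^k_{\omega_p-\omega_q}(M_p\bar M_q)\to\sigma_p^2\,1_{\{p=q\}},\qquad
\frac1m\sum_{k<m}W^k_{\omega_p+\omega_q}(M_pM_q)\to0
\end{equation}
in $L^2(Y)$ for all $p,q$. For each $n$, let $\G$ be a closed subgroup of $(\R/2\pi\Z)^d$ containing $r(y)(\omega_1,\dots,\omega_d)$ for all $y$, and let $\varphi\in\G$ be Haar distributed and independent of $y$. Put $A_p=a_n^{-1/2}\sum_{k<N_n}W_{\omega_p}^kM_p$. Then
\[
\bigl(N_n/a_n,\ (e^{i\varphi_p}A_p)_{p\le d}\bigr)\to_d\bigl(\cM,\ (\sigma_p\sqrt{\cM}\,Z_p)_{p\le d}\bigr),
\]
and $\limsup_n|A_p|_3<\infty$.
\end{thm}

In particular, $(|A_p|^2)_{p\le d}\to_d\cM(\sigma_p^2\xi_p)_{p\le d}$ with convergence of expectations. To verify~\eqref{eq-Q} we can expand the square, which gives
\begin{equation}\label{eq-var}
\Bigl|\frac1m\sum_{k<m}W_\psi^kG\Bigr|_2^2\le\frac1m\Bigl(|G|_2^2+2|G|_1\sum_{k\ge1}|P_\psi^kG|_\infty\Bigr).
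\end{equation}

For a good set $Y\subset X$, we take $r$ to be the first return time and $F=f^r$, which is ergodic. Theorem~\ref{thm-main} is unaffected when $\mu$ is multiplied and $a_n$ divided by the same constant. So we suppose that $\mu(Y)=1$ and write $\mu_Y=\mu|_Y$. We use Kac's formula in the form
\begin{equation}\label{eq-Kac}
\int_Y\sum_{\ell<r}\phi\circ f^\ell\,d\mu=\int_X\phi\,d\mu .
\end{equation}

\begin{prop}\label{prop-good}
If $Y$ is good, then conditions~(1) and~(2) hold, and
\begin{equation}\label{eq-good}
\int_Y\sum_{j<k}\phi\circ f^j\,d\mu\le Ca_k\int_X\phi\,d\mu\quad\text{for all $k\ge1$, $\phi\ge0$.}
\end{equation}
\end{prop}

\begin{proof}
Let $\phi_Y=1_Y\sum_{\ell<r}\phi\circ f^\ell$. On $Y$ we have $\sum_{j<k}\phi\circ f^j\le\sum_{j<k}\phi_Y\circ f^j$. Hence the left side of~\eqref{eq-good} is at most $\int\phi_Y\sum_{j<k}L^j1_Y\,d\mu\le Ca_k\int\phi_Y\,d\mu$. Now use~\eqref{eq-Kac}.

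Define $\phi_0=1_Y$ and $\phi_q=1_Y\sum_{j=0}^n\phi_{q-1}\circ f^j$. Since $N_n=\sum_{j=1}^n1_Y\circ f^j$, we have $N_n^q\le q!\,\phi_q$ on $Y$. By~\eqref{eq-good}, $\int\phi_q\,d\mu\le(Ca_{n+1})^q$. This proves~(2).

For~(1) we use a version of the asymptotic renewal equation~\cite[Section~3.8]{Aaronson}. Let $Q_s\phi=P(e^{-sr}\phi)$, a contraction on $L^1(Y)$. By Karamata's theorem~\cite{BGT},
\[
A(s)=(1-e^{-s})\sum_{n\ge0}e^{-sn}a_{n+1}\sim\Gamma(1+\alpha)a_{[1/s]}\quad\text{as $s\to0$.}
\]
The visits to $Y$ occur exactly at the times $r_k$, so by duality we have on $Y$
\[
\sum_{k\ge0}Q_s^k1=\sum_{j\ge0}e^{-sj}L^j1_Y=(1-e^{-s})\sum_{n\ge0}e^{-sn}\sum_{j\le n}L^j1_Y .
\]
Denote this function by $A(s)h_s$. Since $a_{n+1}^{-1}\sum_{j\le n}L^j1_Y\to1$ boundedly on $Y$, we have $|h_s-1|_1\to0$ as $s\to0$. Also, $Q_sh_s=h_s-1/A(s)$. With $\lambda=1-1/A(s)$, this reads $Q_sh_s-\lambda h_s=(h_s-1)/A(s)$. Thus, for small $s$,
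\[
|Q_s^m1-\lambda^m|_1\le(2+m/A(s))\,|h_s-1|_1 .
\]
Replace $s$ by $s/n$ and note that $m/A(s/n)\to ts^\alpha/\Gamma(1+\alpha)$.
\end{proof}

The following way of changing the initial distribution is well known; compare~\cite{Z07}.

\begin{prop}\label{prop-change}
Let $R_n$ be random vectors on $X$. Suppose that for each $k$ there are $f^{-k}\cB$-measurable $R_{n,k}$ with $R_n-R_{n,k}\to0$ almost everywhere. If $R_n\to_dR$ under one initial distribution, then $R_n\to_dR$ under all of them.
\end{prop}

\begin{proof}
For probability densities $h,h'$ and bounded Lipschitz $\phi$,
\[
\limsup_n\Bigl|\int\phi(R_n)(h-h')\,d\mu\Bigr|\le|\phi|_\infty|L^k(h-h')|_1 .
\]
The right side tends to zero as $k\to\infty$, by Lin's characterisation of exactness~\cite[Theorem~1.3.3]{Aaronson}.
\end{proof}

In each application, $R_{n,k}$ is obtained by deleting the first $k$ terms of the sums involved.

\subsection{Application to renewal processes}

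We begin with the model of~\cite{NKB}. Let $F$ be the one-sided shift on a sequence of i.i.d.\ pairs, the first of which is $(r,x)$. The signal $w(t)$ equals $x\circ F^k$ for $r_k\le t<r_{k+1}$, and $I_n(\omega)=n^{-1}|\int_0^ne^{i\omega t}w(t)\,dt|^2$. Here $n$ may be real; the proof of Theorem~\ref{thm-ind} does not require it to be an integer.

\begin{thm}
Suppose that $x$ is real, bounded and nonconstant, that $r$ has a density, and that $1-\E e^{-sr}\sim bs^\alpha$ as $s\to0$, where $b>0$ and $\alpha\in(0,1)$. Then~\eqref{eq-NKB} holds for all distinct $\omega_1,\dots,\omega_d>0$.
\end{thm}

\begin{proof}
Take $a_n=n^\alpha/(b\Gamma(1+\alpha))$. Condition~(1) holds since $P^m(e^{-sr_m/n})=(\E e^{-sr/n})^m$. Condition~(2) holds since $\mu_Y(N_n\ge m)\le e\,(\E e^{-r/n})^m\le Ce^{-cm/a_n}$.

Define
\[
V_\omega=\frac{x(e^{i\omega r}-1)}{i\omega},\qquad
\chi_\omega=\frac{\E(e^{-i\omega r}V_\omega)}{1-\E e^{-i\omega r}},\qquad
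M_\omega=V_\omega+\chi_\omega(1-e^{i\omega r}).
\]
Then $M_\omega$ is bounded and $P_\omega M_\omega=0$. Also $M_\omega\ne0$, because $x$ is nonconstant and $e^{i\omega r}\neq1$ almost surely. By telescoping,
$\int_0^ne^{i\omega t}w(t)\,dt=\sum_{k<N_n}W_\omega^kM_\omega+O(1)$.

If $G$ is a function of $(r,x)$, then $P_\psi^kG=(\E e^{-i\psi r})^{k-1}\E(e^{-i\psi r}G)$ for $k\ge1$. This decays exponentially if $\psi\ne0$, and vanishes if $\psi=0$ and $\E G=0$. So~\eqref{eq-var} gives~\eqref{eq-Q} with $\sigma_p=|M_{\omega_p}|_2>0$, and Theorem~\ref{thm-ind} applies.
\end{proof}

\subsection{Application to intermittent maps}

Let $f$ be the map~\eqref{eq-PM} with $\gamma\ge1$. Let $z\in(0,\frac12)$ satisfy $f(z)=1-z$, and take $Y=[z,1-z]$. We use the following standard facts; see~\cite{Thaler83,Thaler95,Z00} and~\cite[Chapter~4]{Aaronson}.

The map $f$ is conservative, exact and pointwise dual ergodic, with $\mu$ equivalent to Lebesgue measure, and $Y$ is good. The first return map $F$ is uniformly expanding with full branches $F_a:a\to Y$ and bounded distortion. The return time is constant on each branch $a$ and takes every value $r\ge2$. For $y,y'\in a$,
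\begin{equation}\label{eq-dist}
\sum_{\ell<r(a)}|f^\ell y-f^\ell y'|\le C|Fy-Fy'|.
\end{equation}
For $1\le\ell<r$, the points $f^\ell y$ move monotonically away from one fixed point and lie within $C(r-\ell)^{-\alpha}$ of it. The density of $\mu_Y$ is Lipschitz, positive and symmetric about $\frac12$. Finally, $\mu_Y(r>n)\sim c_0n^{-\alpha}$ for some $c_0>0$, and
\begin{equation}\label{eq-an}
a_n\sim\frac{n^\alpha}{c_0\Gamma(1+\alpha)\Gamma(1-\alpha)}\quad(\alpha<1),\qquad a_n\sim\frac n{c_0\log n}\quad(\alpha=1).
\end{equation}

In this subsection, integrals are with respect to $\mu_Y$. Put $\eps(\omega)=\int\min\{1,\omega r\}$. As $\omega\to0$, this has order $\omega^\alpha$ for $\alpha<1$ and $\omega\log(1/\omega)$ for $\alpha=1$. Thus $\omega=o(\eps(\omega))$ and $\eps(\omega)^2=o(\omega^\alpha)$. The tail of $r$ also gives the classical estimates~\cite{BGT}
\begin{equation}\label{eq-tail}
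\int(1-\cos\omega r)\sim c_1\omega^\alpha,\quad
\int\min\{1,\omega r\}^2\le C\omega^\alpha,\quad
\Bigl|\int(1-e^{-i\omega r})\Bigr|\ge c\,\eps(\omega)
\end{equation}
as $\omega\to0$. Here $c_1=c_0\Gamma(1-\alpha)\cos(\pi\alpha/2)$ for $\alpha<1$, and $c_1=c_0\pi/2$ for $\alpha=1$.

Let $\|\phi\|=|\phi|_\infty+\operatorname{Lip}\phi$ be the Lipschitz norm on $Y$, and set $\|\phi\|_a=\|\phi\circ F_a^{-1}\|$. These norms are submultiplicative, $\|\phi\|_a\le\|\phi\|$, and $\|W_\omega\phi\|_a=\|\phi\|$. The operator $P$ has a spectral gap on Lipschitz functions. By bounded distortion,
\begin{equation}\label{eq-P}
\|P_\psi\phi\|\le C\sum_a\mu_Y(a)\|\phi\|_a,\qquad \|P_\psi-P_{\psi'}\|\le C\eps(|\psi-\psi'|).
\end{equation}

\begin{prop}\label{prop-decay}
$\|P_\psi^k\|\le C\exp(-ck|\psi|^\alpha)$ for all $|\psi|\le\pi$, $k\ge0$.
\end{prop}

\begin{proof}
For small $\psi$ we use perturbation theory as in~\cite{AD}. Write $\eps=\eps(|\psi|)$. By~\eqref{eq-P}, $P_\psi$ has a leading eigenvalue $\lambda$ near $1$, with $\|P_\psi^k\|\le C|\lambda|^k$. Its eigenfunction $h$, normalised by $\int h=1$, satisfies $\|h-1\|\le C\eps$. Hence $\lambda=\int e^{-i\psi r}h=\int e^{-i\psi r}+O(\eps^2)$, and
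\[
|\lambda|=1-\int(1-\cos\psi r)+O(\eps^2)\le1-c|\psi|^\alpha .
\]

For the other values of $\psi$ we follow~\cite[Section~3.1]{GM}. Since $r$ is constant on branches, the Lasota-Yorke inequality shows that $P_\psi$ has spectral radius at most $1$ and essential spectral radius less than $1$. By continuity and compactness, it suffices to exclude eigenvalues of modulus one.

If $P_\psi\phi=\lambda\phi$ with $|\lambda|=1$ and $\phi\ne0$, then expanding the square gives $|W_\psi\phi-\bar\lambda\phi|_2=0$. So $|\phi|$ is a nonzero constant by ergodicity. Evaluation at the fixed point of $F_a^{-1}$ gives $e^{i\psi r(a)}=\bar\lambda$ for every $a$. Taking $r(a)=2,3$ forces $\psi=0$.
\end{proof}

Subtract a constant from $v$ so that $v(0)=-\Delta$ and $v(1)=\Delta$; we check below that this is harmless. For $\omega\in(0,\pi]$, define
\[
V_\omega=(1-e^{i\omega})\sum_{\ell<r}e^{i\ell\omega}v\circ f^\ell,\qquad
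\chi_\omega=\sum_{k\ge1}P_\omega^kV_\omega,\qquad
\tilde V_\omega=V_\omega+\chi_\omega-W_\omega\chi_\omega .
\]

\begin{prop}\label{prop-V}
We have $P_\omega\tilde V_\omega=0$, $|\chi_\omega|_\infty\le C$ and
\[
\|\tilde V_\omega\|_a\le C\bigl(\min\{1,\omega r(a)\}+\eps(\omega)\bigr),
\]
uniformly in $\omega\in(0,\pi]$ and $a$. The function $\omega\mapsto|\tilde V_\omega|_2$ is continuous, and $\omega^{-\alpha}|\tilde V_\omega|_2^2\to2c_1\Delta^2$ as $\omega\to0$.
\end{prop}

\begin{proof}
By monotonicity, the sequences $(v(f^\ell y))_{\ell<r}$ have uniformly bounded variation. Summation by parts gives
\begin{equation}\label{eq-partial}
|(1-e^{i\omega})v_{j,\omega}(y)|\le C\min\{1,\omega r(y)\},\qquad y\in Y,\ j\le r(y).
\end{equation}
Together with~\eqref{eq-dist}, this gives $\|V_\omega\|_a\le C\min\{1,\omega r(a)\}$. Hence $\|P_\omega V_\omega\|\le C\eps(\omega)$, and $\omega\mapsto P_\omega V_\omega$ is continuous in the Lipschitz norm by~\eqref{eq-P} and dominated convergence.

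By Proposition~\ref{prop-decay}, $\chi_\omega$ is a Lipschitz function depending continuously on $\omega\in(0,\pi]$. It satisfies
\begin{equation}\label{eq-chi}
\chi_\omega=P_\omega(V_\omega+\chi_\omega),
\end{equation}
so $P_\omega\tilde V_\omega=0$. This proves the assertions on compact subsets of $(0,\pi]$. It remains to let $\omega\to0$. We abbreviate $\eps=\eps(\omega)$.

Let $\kappa(y)=\pm\Delta$ be the value of $v$ at the fixed point in the branch of $f$ containing $fy$. Write $V_\omega=\kappa(1-e^{i\omega r})+E_\omega$. Fix $q\ge1$. For $1\le\ell\le r-q$, the sequence $v(f^\ell y)-\kappa(y)$ has supremum and variation at most $Cq^{-\alpha}$. There are at most $q$ other terms, so
\[
|E_\omega|\le Cq\omega+Cq^{-\alpha}\min\{1,\omega r\}.
\]
As $q$ is arbitrary, $|E_\omega|_1=o(\eps)$ and $|E_\omega|_2^2=o(\omega^\alpha)$.

Write $\chi_\omega=b+\chi'$, where $b$ is constant and $\int\chi'=0$. By~\eqref{eq-chi},
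$(I-P)\chi'=P_\omega V_\omega+(P_\omega-P)\chi_\omega$. The spectral gap gives $\|\chi'\|\le C\eps(1+|b|+\|\chi'\|)$, so $\|\chi'\|\le C\eps(1+|b|)$ for small $\omega$. Integrating~\eqref{eq-chi},
\[
b\int(1-e^{-i\omega r})=\int\kappa(e^{-i\omega r}-1)+\int e^{-i\omega r}E_\omega+\int(e^{-i\omega r}-1)\chi'.
\]
The first term on the right vanishes by symmetry. By~\eqref{eq-tail}, $|b|\le o(1)+C\eps(1+|b|)$. Thus $b\to0$ and $\|\chi'\|\le C\eps$, which gives the uniform bounds. Finally,
\[
\tilde V_\omega=(\kappa+b)(1-e^{i\omega r})+E_\omega+\chi'-W_\omega\chi',
\]
so $|\tilde V_\omega|_2^2=2\Delta^2\int(1-\cos\omega r)+o(\omega^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-PM}]
By~\eqref{eq-an}, the hypothesis on the frequencies says that $a_n\delta_n^\alpha\to\infty$. Set $M_\omega=\omega^{1-\alpha/2}(1-e^{i\omega})^{-1}\tilde V_\omega$. By Proposition~\ref{prop-V} and~\eqref{eq-tail},
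\[
|M_\omega|_\infty^2\le C\omega^{-\alpha},\qquad\sum_a\mu_Y(a)\|M_\omega\|_a^2\le C.
\]
Also, $\Sigma(\omega)=|M_\omega|_2^2$ extends continuously to $[0,\pi]$ with $\Sigma(0)=2c_1\Delta^2$.

We verify~\eqref{eq-Q} for $M_p=M_{\omega_p}$ and $\sigma_p^2=\Sigma(\omega_p^*)$. Let $G$ be $M_p\bar M_q$ or $M_pM_q$, with corresponding frequency $\psi=\omega_p\mp\omega_q$. By Cauchy-Schwarz, $\sum_a\mu_Y(a)\|G\|_a\le C$. Hence $|G|_1\le C$ and $\|P_\psi G\|\le C$, while $|G|_2^2\le C\delta_n^{-\alpha}$.

Except in the case $\psi=\omega_p-\omega_p$, the distance from $\psi$ to $2\pi\Z$ is at least $\delta_n$. Proposition~\ref{prop-decay} then bounds the right side of~\eqref{eq-var} by $C/(m\delta_n^\alpha)$, which tends to zero. In the remaining case, apply~\eqref{eq-var} to $G-\int G$ and use the spectral gap.

By telescoping, the bound on $\chi_\omega$ and~\eqref{eq-partial}, we have uniformly on $Y$
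\[
a_n^{-1/2}\omega_p^{1-\alpha/2}v_{n,\omega_p}=A_p+O\bigl((a_n\delta_n^\alpha)^{-1/2}\bigr).
\]
Adding a constant to $v$ changes $v_{n,\omega}$ by $O(1/\omega)$, which is absorbed in this error. Theorem~\ref{thm-ind} and~\eqref{eq-an} now give the stated limit under $\mu_Y$, with $K=\Sigma/(c_0\Gamma(1+\alpha)\Gamma(1-\alpha))$ for $\alpha<1$ and $K=\Sigma/c_0$ for $\alpha=1$. Proposition~\ref{prop-change}, applied to the moduli of the normalised sums, extends it to all initial distributions.

Since $f$ maps $Y$ onto its complement, up to endpoints, with bounded derivative, Lebesgue measure is at most $C(\mu_Y+f_*\mu_Y)$. Also, $|v_{n,\omega}\circ f|\le|v_{n,\omega}|+2|v|_\infty$. So the $L^3$ bound in Theorem~\ref{thm-ind} carries over to every bounded density, and the expectations converge.
\end{proof}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-ind}}\label{sec-proof}

We prove Theorem~\ref{thm-ind} in Subsection~\ref{sec-ind} and apply it to martingale differences for $f$ in Subsection~\ref{sec-mart}. The estimate in Subsection~\ref{sec-trace} lets us pass to general observables in Subsection~\ref{sec-end}.

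\subsection{The induced system}\label{sec-ind}

Assume the hypotheses of Theorem~\ref{thm-ind}. The map
\[
\tilde F(y,\varphi)=\bigl(Fy,\ \varphi+r(y)(\omega_1,\dots,\omega_d)\bigr)
\]
preserves the product measure on $Y\times\G$. Its transfer operator $\tilde P$ satisfies $\tilde P\phi=P\phi$ and $\tilde P(e^{i\varphi_p}\phi)=e^{i\varphi_p}P_{\omega_p}\phi$ for functions $\phi$ on $Y$. So $U=(e^{i\varphi_p}M_p)_{p\le d}$ satisfies $\tilde PU=0$. Define
\[
B_n(t)=a_n^{-1/2}\sum_{k<[ta_n]}U\circ\tilde F^k,\qquad \tau_n(t)=r_{[ta_n]}/n .
\]

For $z,w\in\C^d$ and $s\ge0$, write
\[
z\cdot w=\Re\sum_p\bar z_pw_p,\qquad Q(z)=\tfrac14\sum_p\sigma_p^2|z_p|^2,\qquad \Psi(s)=s^\alpha/\Gamma(1+\alpha).
\]
Let $B$ be the Brownian motion with $\E e^{iz\cdot B(t)}=e^{-tQ(z)}$. Let $\tau$ be an independent subordinator with $\E e^{-s\tau(t)}=e^{-t\Psi(s)}$.

Fix $z$ and put $X_k=a_n^{-1/2}z\cdot U\circ\tilde F^k$. Then $X_{m-1},\dots,X_0$, in this order, are martingale differences. By~\eqref{eq-Q} and the identity $2(\Re\zeta)^2=|\zeta|^2+\Re(\zeta^2)$,
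\begin{equation}\label{eq-qv}
\sum_{k<m}X_k^2\to2tQ(z)\quad\text{in $L^2$ when $m\sim ta_n$.}
\end{equation}
The Burkholder and Doob inequalities~\cite{Burkholder}, applied in reversed time, give
\begin{equation}\label{eq-max}
\limsup_n\Bigl|\max_{j\le m}\Bigl|\sum_{k<j}X_k\Bigr|\Bigr|_4
\le C\limsup_n\Bigl|\sum_{k<m}X_k^2\Bigr|_2^{1/2}\le C|z|\sqrt t .
\end{equation}

For independent sequences, the asymptotic independence of Gaussian and stable components is classical; see Kasahara~\cite{Kasahara}. The next estimate provides it in our setting.

\begin{lemma}\label{lem-block}
Fix $z\in\C^d$ and $s\ge0$. Let $\delta\in(0,1]$ and $m\sim\delta a_n$, and put $H=\sum_{k<m}X_k$, $\Theta=e^{-sr_m/n}$. Then
\[
\limsup_n\bigl|\tilde P^m(e^{iH}\Theta)-e^{-\delta(Q(z)+\Psi(s))}\bigr|_1\le C\delta^{5/4},
\]
where $C$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Write $e^{iH}\Theta=e^{iH}+(\Theta-1)+(e^{iH}-1)(\Theta-1)$.

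The martingale property gives $\tilde P^mH=0$ and $\tilde P^m(H^2)=\tilde P^m\sum_{k<m}X_k^2$. By Taylor's theorem, \eqref{eq-qv} and~\eqref{eq-max},
\[
\limsup_n|\tilde P^me^{iH}-1+\delta Q(z)|_1\le\limsup_n|H|_3^3\le C\delta^{3/2}.
\]
By condition~(1), $\tilde P^m(\Theta-1)\to e^{-\delta\Psi(s)}-1$ in $L^1$. Since $0\le\Theta\le1$, this also shows that $\lim_n|\Theta-1|_1\le\delta\Psi(s)$. By H\"older's inequality,
\[
|(e^{iH}-1)(\Theta-1)|_1\le|H|_4|\Theta-1|_{4/3}\le|H|_4|\Theta-1|_1^{3/4},
\]
and the upper limit of this is at most $C\delta^{1/2+3/4}$. Add the three contributions and use
$e^{-\delta\Psi}-\delta Q=e^{-\delta(Q+\Psi)}+O(\delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ind}]
Let $G_b$ be functions and $c_b$ constants, all of modulus at most one. Let $k_b=m_1+\dots+m_{b-1}$. Applying the transfer operator to one factor at a time, we obtain
\begin{equation}\label{eq-prod}
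\Bigl|\E\prod_bG_b\circ\tilde F^{k_b}-\prod_bc_b\Bigr|\le\sum_b|\tilde P^{m_b}G_b-c_b|_1 .
\end{equation}

Fix $0=t_0<\dots<t_J$, $z_j\in\C^d$ and $s_j\ge0$, and consider
\[
\E\prod_{j=1}^J\exp\bigl\{iz_j\cdot(B_n(t_j)-B_n(t_{j-1}))-s_j(\tau_n(t_j)-\tau_n(t_{j-1}))\bigr\}.
\]
Subdivide each $[t_{j-1},t_j]$ into intervals of length at most $\delta$. By~\eqref{eq-prod} and Lemma~\ref{lem-block}, this expectation is asymptotically within $C\delta^{1/4}$ of
$\prod_j\exp\{-(t_j-t_{j-1})(Q(z_j)+\Psi(s_j))\}$.
As $\delta$ is arbitrary, the finite-dimensional distributions of $(B_n,\tau_n)$ converge to those of $(B,\tau)$.

By~\eqref{eq-max} and stationarity, the probability that $B_n$ oscillates by more than $\eta$ on some subinterval of $[0,T]$ of length $\delta$ has upper limit at most $C_T\delta^{-1}\delta^2\eta^{-4}$. This tends to zero with $\delta$, so $B_n$ is tight in the Skorokhod space~\cite{Billingsley}. Hence $(B_n,\tau_n(t))\to_d(B,\tau(t))$ for each $t$.

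Now $\{N_n\ge[ta_n]\}=\{\tau_n(t)\le1\}$. The variable $\tau(t)$ is distributed as $t^{1/\alpha}\tau(1)$ and has no atom at $1$ when $t\ne1$. Moreover, $\tau(1)^{-\alpha}$ is distributed as $\cM$. It follows that $(B_n,N_n/a_n)\to_d(B,\cM)$, with $B$ and $\cM$ independent. Since $B$ is continuous and $(e^{i\varphi_p}A_p)_{p\le d}=B_n(N_n/a_n)$, the vector in the theorem converges to $(\cM,B(\cM))$. This has the stated law.

Finally, \eqref{eq-max} and stationarity give $|\sup_{t\le j}|B_n(t)||_4\le Cj$ for all $j\ge1$, once $n$ is large. By H\"older's inequality,
\[
|A_p|_3^3\le\sum_{j\ge1}(Cj)^3\,\mu_Y\bigl(N_n\ge(j-1)a_n\bigr)^{1/4}.
\]
This is bounded, by condition~(2) with $q=20$.
\end{proof}

\subsection{Martingale differences for $f$}\label{sec-mart}

We return to the setting of Theorem~\ref{thm-main} and fix a good set $Y$ with $\mu(Y)=1$. Let $\rho(x)=\min\{j\ge1:f^jx\in Y\}$. This function is finite almost everywhere and $f^{-1}\cB$-measurable, and $\mu(\rho\le q)\le q$.

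Write $\ker L$ for the kernel of $L$ in the complex space $L^2(X)$. Let $\cD$ consist of the bounded $D\in\ker L$ that vanish outside $\{\rho\le q\}$ for some $q$. Then $\cD$ is dense in $\ker L$. Indeed, the orthogonal projection $\phi\mapsto\phi-(L\phi)\circ f$ onto $\ker L$ preserves boundedness, and multiplication by $1_{\{\rho\le q\}}$ preserves $\ker L$. For $D\in\cD$,
\begin{equation}\label{eq-orth}
\int_XD\,h\,d\mu=0\quad\text{for all bounded $f^{-1}\cB$-measurable $h$.}
\end{equation}

\begin{prop}\label{prop-mart}
Let $D_1,\dots,D_d\in\cD$, let $g\in L^1(X)$, and let $\omega_1,\dots,\omega_d\in(0,\pi)$ be distinct. Under every initial distribution,
\[
\Bigl(a_n^{-1}\sum_{j<n}g\circ f^j,\ \bigl(a_n^{-1/2}(D_p)_{n,\omega_p}\bigr)_{p\le d}\Bigr)\to_d
\Bigl(\cM\int g\,d\mu,\ \bigl(|D_p|_2\sqrt\cM\,Z_p\bigr)_{p\le d}\Bigr).
\]
Moreover, $a_n^{-1/2}(D_p)_{n,\omega_p}$ is bounded in $L^3(Y)$.
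\end{prop}

\begin{proof}
Given $D\in\cD$ and $\omega$, let $M=\sum_{\ell<r}e^{i\ell\omega}D\circ f^\ell$ on $Y$. Since $\rho\circ f^\ell=r-\ell$ in this sum, at most $q$ terms are nonzero. So $M$ is bounded, and on $Y$
\[
D_{n,\omega}=\sum_{k<N_n}W_\omega^kM+O(1).
\]

For bounded $\phi$ on $Y$, equations~\eqref{eq-Kac} and~\eqref{eq-orth} give
\[
\int_Ye^{-i\omega r}M\,\phi\circ F\,d\mu=\int_XD\,e^{-i\omega\rho}\phi\circ f^\rho\,d\mu=0.
\]
Hence $P_\omega M=0$. Next, $h=\sum_{j=1}^{\rho-1}e^{ij\omega}D\circ f^j$ is bounded and $f^{-1}\cB$-measurable, and
$|M|^2=\sum_{\ell<r}(|D|^2+2\Re(D\bar h))\circ f^\ell$. The same two equations give $|M|_2=|D|_2$.

Suppose that $W_\psi\phi=\phi$ with $\psi\notin2\pi\Z$. The extension $\phi'=e^{i\psi\rho}\phi\circ f^\rho$ of $\phi$ to $X$ satisfies $\phi'=e^{i\psi}\phi'\circ f$. By exactness it is constant, and hence zero. The fixed vectors of $W_0$ are the constants. Thus the mean ergodic theorem for the isometries $W_{\omega_p\pm\omega_q}$ gives~\eqref{eq-Q} with $\sigma_p=|D_p|_2$.

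Apply Theorem~\ref{thm-ind}, taking $\G$ to be the closed group generated by $(\omega_1,\dots,\omega_d)$. This gives the $L^3$ bound. It also gives the desired limit under $\mu_Y$ for
\[
R_n=\Bigl(a_n^{-1}\sum_{j<n}1_Y\circ f^j,\ \bigl(a_n^{-1/2}(D_p)_{n,\omega_p}\bigr)_{p\le d}\Bigr),
\]
after the last $d$ coordinates have been rotated by a random element of $\G$.

To remove the rotation, note that $R_n$ is tight under $\mu_Y$, and let $R$ be a subsequential limit. By Proposition~\ref{prop-change}, it is also the limit under $f_*\mu_Y$ along that subsequence. If $\Lambda$ denotes rotation by $(\omega_1,\dots,\omega_d)$, then $R_n-\Lambda(R_n\circ f)\to0$ uniformly. So the law of $R$ is invariant under $\Lambda$, hence under $\G$, and the random rotation does not change it.

Proposition~\ref{prop-change} now gives convergence under all initial distributions. Hopf's ratio ergodic theorem allows us to replace $1_Y$ by $g$.
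\end{proof}

\subsection{Relation between the norms on $X$ and on $Y$}\label{sec-trace}

The next lemma converts the scale $n$ into the scale $a_n$. Its proof adapts the dyadic averaging argument for trace inequalities in function spaces, and it requires $\alpha>0$.

\begin{lemma}\label{lem-trace}
There is a constant $C$, depending only on $f$ and $Y$, such that for all $u\in L^2(X)$ and all $\omega$,
\[
\limsup_n\frac1{a_n}\int_Y|u_{n,\omega}|^2\,d\mu\le C\limsup_n\frac1n\int_X|u_{n,\omega}|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $u_n=u_{n,\omega}$ and $\cA_k\phi=k^{-1}\sum_{j<k}e^{ij\omega}\phi\circ f^j$. By Cauchy-Schwarz and~\eqref{eq-good},
\begin{equation}\label{eq-avg}
|1_Y\cA_k\phi|_2^2\le b_kk^{-1}|\phi|_2^2,\qquad b_k=Ca_k .
\end{equation}

Let $G_k=k^{-1}\sum_{j<k}u_j$, so that $G_1=0$. Averaging the identity $u_{j+k}-u_j=e^{ij\omega}u_k\circ f^j$ over $j<k$ gives $G_{2k}-G_k=\frac12\cA_ku_k$.

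Let $J$ be the power of $2$ with $J\le n<2J$. Averaging the identity
$u_n+e^{in\omega}u_j\circ f^n=u_j+e^{ij\omega}u_n\circ f^j$ over $j<J$ gives
\begin{align*}
u_n&=\cA_Ju_n+G_J-e^{in\omega}G_J\circ f^n\\
&=\cA_Ju_n+\frac12\sum_{k}\cA_k(u_k-e^{in\omega}u_k\circ f^n),
\end{align*}
where $k$ runs over the powers of $2$ less than $J$. Put $\eta_k=k^{-1/2}|u_k|_2$. By~\eqref{eq-avg} and the invariance of $\mu$,
\[
a_n^{-1/2}|1_Yu_n|_2\le(2b_J/a_n)^{1/2}\eta_n+\sum_k(b_k/a_n)^{1/2}\eta_k .
\]

By Potter's bound~\cite{BGT}, $a_k/a_n\le C(k/n)^{\alpha/2}$ for $1\le k\le n$. So the coefficients on the right have bounded sum, and the coefficient of each fixed $\eta_k$ tends to zero. The result follows.
\end{proof}

\subsection{Completion of the proof}\label{sec-end}

The approximating martingale difference is constructed as in~\cite{PW,CC}. By exactness and $\mu(X)=\infty$, no nonzero element of $L^2(X)$ is measurable for every $f^{-k}\cB$. So the Wold decomposition of the isometry $\phi\mapsto\phi\circ f$ gives an orthogonal expansion $v=\sum_{k\ge0}D^{(k)}\circ f^k$ with $D^{(k)}\in\ker L$. Define
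\[
\Phi(\theta)=\sum_{k\ge0}e^{-ik\theta}D^{(k)},\qquad \Phi\in L^2([0,2\pi];\ker L).
\]

The correspondence $v\mapsto\Phi$ is isometric for the measure $d\theta/2\pi$. It turns composition with $f$ into multiplication by $e^{-i\theta}$. Hence, for $D\in\ker L$,
\[
\frac1n|(v-D)_{n,\omega}|_2^2=\frac1{2\pi}\int_0^{2\pi}\frac1n\Bigl|\sum_{j<n}e^{ij(\omega-\theta)}\Bigr|^2\,|\Phi(\theta)-D|_2^2\,d\theta .
\]
By the Fej\'er-Lebesgue theorem, there is a set $\Omega\subset(0,\pi)$ of full measure on which
\begin{equation}\label{eq-Fejer}
\lim_n n^{-1}|(v-D)_{n,\omega}|_2^2=|\Phi(\omega)-D|_2^2
\end{equation}
for all $D$ in a countable dense subset of $\ker L$. Since $|D_{n,\omega}|_2=\sqrt n\,|D|_2$, this extends to all $D\in\ker L$. Taking $D=0$ gives $S(\omega)=|\Phi(\omega)|_2^2$.

If $v\ne0$, then some scalar component of $\Phi(-\theta)$ is a nonzero function in the Hardy space $H^2$. Such a function is nonzero almost everywhere. So we can arrange that $S>0$ on $\Omega$. Note that $\Omega$ does not depend on any choice of good set.

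\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\nu$ be a good initial distribution, supported in the good set $Y$. Given $\eps>0$, choose $D_p\in\cD$ with $|\Phi(\omega_p)-D_p|_2<\eps$. By~\eqref{eq-Fejer} and Lemma~\ref{lem-trace},
\begin{equation}\label{eq-approx}
\limsup_na_n^{-1}\int|(v-D_p)_{n,\omega_p}|^2\,d\nu\le C\eps^2 .
\end{equation}
Apply Proposition~\ref{prop-mart} and let $\eps\to0$. By~\cite[Theorem~3.2]{Billingsley}, we obtain~(a) under $\nu$. The general case follows by density in total variation.

The $L^3$ bound in Proposition~\ref{prop-mart} gives $a_n^{-1}\int|(D_p)_{n,\omega_p}|^2\,d\nu\to|D_p|_2^2$. Together with~\eqref{eq-approx} and the triangle inequality in $L^2(\nu)$, this proves~(b).

It remains to treat the natural extension $(\bar X,\bar\mu,\bar f)$, which is conservative and ergodic. The expansion of $v\in L^2(\bar X)$ now runs over $k\in\Z$, and~\eqref{eq-Fejer} holds as before. Proposition~\ref{prop-mart} also remains valid, since the $D_p$ are functions on $X$ and Hopf's theorem applies on $\bar X$. Only~\eqref{eq-approx} needs a substitute.

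Let $\bar Y$ be the lift of $Y$. Given $R\ge1$ and $n$, put $b_k=Ra_n(k/n)^{\alpha/4}$ and
\[
Y_n=\Bigl\{y\in\bar Y:\sum_{j<k}1_{\bar Y}(\bar f^jy)\le b_k\ \text{for all powers of two $k\le n$}\Bigr\}.
\]
By~\eqref{eq-good}, Markov's inequality and Potter's bound, $\bar\mu(\bar Y\setminus Y_n)\le C/R$.

For these values of $k$, an orbit segment of length $k$ meets $Y_n$ at most $b_k$ times, as one sees by considering its first visit. Since $\bar f$ is invertible, \eqref{eq-avg} therefore holds with $Y_n$ in place of $Y$ and with these $b_k$. The proof of Lemma~\ref{lem-trace} then gives
\[
\limsup_na_n^{-1}\int_{Y_n}|(v-D_p)_{n,\omega_p}|^2\,d\bar\mu\le CR\eps^2 .
\]
Take $R=1/\eps$. If $\nu$ has bounded density supported in $\bar Y$, then for every $\eta>0$,
\[
\limsup_n\nu\bigl(|(v-D_p)_{n,\omega_p}|>\eta\sqrt{a_n}\bigr)\le C\eps(1+\eta^{-2}).
\]
This suffices for the approximation argument above. As $Y$ varies, such $\nu$ are dense in total variation, so~(a) holds for $\bar f$.
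\end{proof}

\begin{thebibliography}{99}

\bibitem{Aaronson} J. Aaronson. \emph{An Introduction to Infinite Ergodic Theory}. Amer. Math. Soc., 1997.

\bibitem{AD} J. Aaronson and M. Denker. Local limit theorems for partial sums of stationary sequences generated by Gibbs-Markov maps. \emph{Stoch. Dyn.} \textbf{1} (2001) 193--237.

\bibitem{BenMizrachi} A. Ben-Mizrachi, I. Procaccia, N. Rosenberg, A. Schmidt and H. G. Schuster. Real and apparent divergencies in low-frequency spectra of nonlinear dynamical systems. \emph{Phys. Rev. A} \textbf{31} (1985) 1830.

\bibitem{Billingsley} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge Univ. Press, 1987.

\bibitem{Bjorklund} M. Bj\"orklund. Completely positive entropy and Fourier central limit theorems for stationary random measures. arXiv:2608.22342.

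\bibitem{Burkholder} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.} \textbf{1} (1973) 19--42.

\bibitem{CC} G. Cohen and J.-P. Conze. The CLT for rotated ergodic sums and related processes. \emph{Discrete Contin. Dyn. Syst.} \textbf{33} (2013) 3981--4002.

\bibitem{DL} A. Dechant and E. Lutz. Wiener-Khinchin theorem for nonstationary scale-invariant processes. arXiv:1506.04918.

\bibitem{Gordin} M. I. Gordin. The central limit theorem for stationary processes. \emph{Soviet Math. Dokl.} \textbf{10} (1969) 1174--1176.

\bibitem{GM} G. A. Gottwald and I. Melbourne. Broadband nature of power spectra for intermittent maps with summable and nonsummable decay of correlations. arXiv:1511.00172.

\bibitem{Kasahara} Y. Kasahara. Limit theorems for L\'evy processes and Poisson point processes and their applications to Brownian excursions. \emph{J. Math. Kyoto Univ.} \textbf{24} (1984) 521--538.

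\bibitem{LB15} N. Leibovich and E. Barkai. Aging Wiener-Khinchin theorem. arXiv:1506.04926.

\bibitem{LB17} N. Leibovich and E. Barkai. Conditional $1/f^\alpha$ noise: from single molecules to macroscopic measurements. arXiv:1703.07558.

\bibitem{Manneville} P. Manneville. Intermittency, self-similarity and $1/f$ spectrum in dissipative dynamical systems. \emph{J. Physique} \textbf{41} (1980) 1235.

\bibitem{MB} G. Margolin and E. Barkai. Nonergodicity of a time series obeying L\'evy statistics. \emph{J. Stat. Phys.} \textbf{122} (2006) 137.

\bibitem{NKB} M. Niemann, H. Kantz and E. Barkai. Fluctuations of $1/f$ noise and the low-frequency cutoff paradox. \emph{Phys. Rev. Lett.} \textbf{110} (2013) 140603. arXiv:1209.1931.

\bibitem{NSK} M. Niemann, I. G. Szendro and H. Kantz. $1/f^\beta$ noise in a model for weak ergodicity breaking. \emph{Chem. Phys.} \textbf{375} (2010) 370.

\bibitem{PW} M. Peligrad and W. B. Wu. Central limit theorem for Fourier transforms of stationary processes. \emph{Ann. Probab.} \textbf{38} (2010) 2009--2022.

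\bibitem{PT} F. P\`ene and D. Thomine. Potential kernel, hitting probabilities and distributional asymptotics. arXiv:1702.06625.

\bibitem{SBK} S. Sadegh, E. Barkai and D. Krapf. $1/f$ noise for intermittent quantum dots exhibits non-stationarity and critical exponents. arXiv:1312.3561.

\bibitem{Thaler83} M. Thaler. Transformations on $[0,1]$ with infinite invariant measures. \emph{Israel J. Math.} \textbf{46} (1983) 67--96.

\bibitem{Thaler95} M. Thaler. A limit theorem for the Perron-Frobenius operator of transformations on $[0,1]$ with indifferent fixed points. \emph{Israel J. Math.} \textbf{91} (1995) 111--127.

\bibitem{Thomine} D. Thomine. A generalized central limit theorem in infinite ergodic theory. \emph{Probab. Theory Related Fields} \textbf{158} (2014) 597--636.

\bibitem{Z00} R. Zweim\"uller. Ergodic properties of infinite measure-preserving interval maps with indifferent fixed points. \emph{Ergodic Theory Dynam. Systems} \textbf{20} (2000) 1519--1549.

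\bibitem{Z07} R. Zweim\"uller. Mixing limit theorems for ergodic transformations. \emph{J. Theoret. Probab.} \textbf{20} (2007) 1059--1071.

\end{thebibliography}

\end{document}
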